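\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\low}{\mathit{low}}
\newcommand{\high}{\mathit{high}}
\newcommand{\Low}{\mathit{Low}}
\newcommand{\High}{\mathit{High}}
\newcommand{\nca}{\mathit{nca}}
\newcommand{\child}{\mathit{child}}

\title{A Simple Optimal $3$-Fault-Tolerant Connectivity Oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Kosinas [ICALP'25]: an undirected graph with $n$ vertices and $m$ edges can be turned, in $O(n+m)$ time, into a data structure of size $O(n)$ that decides in constant time whether two vertices remain connected after at most three vertices fail. We keep the DFS-based framework and the standard data structures of the original proof, and we replace its case analysis with two tests. The first decides whether it is possible to escape from a subtree of the DFS tree. The second decides whether the part of the tree between two failed vertices is cut off, by inspecting four back-edges. Each test amounts to a constant number of range-minimum queries.
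\end{abstract}

\section{Introduction}

\subsection{Problem definition}
Let $G$ be an undirected graph with $n$ vertices and $m$ edges. A \emph{connectivity oracle for $d_\star$ vertex failures} is a data structure, built from $G$, that answers the following question:
\begin{quote}
\emph{``Here is a set $F$ of at most $d_\star$ failed vertices, and two vertices $x,y\notin F$. Does $G\setminus F$ contain a path from $x$ to $y$?''}
\end{quote}
For constant $d_\star$, an oracle is called \emph{optimal} if it is built in $O(n+m)$ time, occupies $O(n)$ words, and has $O(1)$ query time. Optimal oracles for $d_\star\le 2$ follow from the classical decompositions into biconnected and triconnected components~\cite{Tarjan72,HT73,DBT96}. The case $d_\star=3$ was settled by Kosinas~\cite{Kos25}, with a long proof.

\subsection{Our contribution}
We give a new and much shorter proof of that result.

\begin{theorem}[first proved in \cite{Kos25}]
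\label{theorem:main}
There is a deterministic connectivity oracle for three vertex failures with $O(n+m)$ preprocessing time, $O(n)$ size, and $O(1)$ query time.
\end{theorem}

As in \cite{Kos23,Kos25}, the failures split a DFS tree into at most three \emph{internal components} and any number of \emph{hanging subtrees}, and the task is to find which internal components remain connected. The difficult configuration has all three failed vertices on one tree path. In \cite{Kos25} it is divided into six cases, most of them with subcases. These call for an offline algorithm for nested batches of two-dimensional range queries, four lemmas that fit particular batches to that algorithm, and two counting arguments.

We need none of these. Instead of examining pairs of internal components, we ask of each one whether it is connected with \emph{any} other. Two ideas answer this question.
\begin{enumerate}[label=(\arabic*)]
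\item We summarize subtrees by a constant number of virtual edges each, leaving out two children of every vertex. Failures may invalidate many virtual edges, but all except $O(1)$ of those are harmless: whenever one of them suggests a way out of a subtree, a child that was left out provides a real one. This handles everything except the middle component of the difficult configuration.
\item For the middle component, we classify the incoming back-edges by where they branch off a path of first children. Then four extreme back-edges suffice to detect a connection.
\end{enumerate}
We use no lemma of \cite{Kos23,Kos25} without proof. The results that we cite are listed in Section~\ref{section:basic}, and \cite{Kos25} relies on all of them too. We do not revisit the additional results of \cite{Kos25} on counting connected components.

\subsection{Previous work}
Table~\ref{table:bounds} shows the closest results, specialized to three failures. The oracles of \cite{Kos23,PSSTV22,LLPSW26} work for any $d_\star$, but each misses at least one of the optimal bounds. The last two are based on unbreakable tree decompositions, which \cite{LLPSW26} obtains from Korhonen's algorithm~\cite{Kor24}. For further trade-offs with general $d_\star$, see \cite{DP20,LS22,LW24,BFSW26}. We know of no earlier proof of Theorem~\ref{theorem:main} other than that of \cite{Kos25}.

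\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|}
\hline
 & Preprocessing & Space & Query\\ \hline\hline
Pilipczuk et al.~\cite{PSSTV22} & polynomial & $O(n)$ & $O(1)$\\ \hline
Kosinas~\cite{Kos23} & $O(m+n\log n)$ & $O(n\log n)$ & $O(\log n)$\\ \hline
Li et al.~\cite{LLPSW26} & $O(m+n\log^2 n)$ & $O(n\,\alpha_c(n))$ & $O(1)$\\ \hline
Kosinas~\cite{Kos25}, and \textbf{this paper} & $O(m+n)$ & $O(n)$ & $O(1)$\\ \hline
\end{tabular}
\caption{Deterministic oracles for $d_\star=3$, after sparsification. The query time includes the processing of $F$. The function $\alpha_c$ is any fixed level of the inverse Ackermann hierarchy.}
\label{table:bounds}
\end{table}

Several of our ingredients are borrowed. The framework of Section~\ref{section:framework} is from \cite{Kos23,Kos25}. From \cite{Kos25} we also take the subdivision of edges, the two orderings of the children lists, and the use of extreme back-edges in those orderings. The computation in Section~\ref{section:lowhigh} is the union-find method of \cite{GK20,Kos25}. Artificial edges that stand in for an intact part of the graph appear in \cite{DP20,PSSTV22}, and following the child with the smallest low point goes back to Hopcroft and Tarjan~\cite{HT73}. Our contribution is the two tests, Propositions~\ref{proposition:escape} and~\ref{proposition:middle}.

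\subsection{Organization}
Section~\ref{section:framework} sets up the framework. In Section~\ref{section:oracle} we state the two tests and derive Theorem~\ref{theorem:main} from them. Section~\ref{section:tools} contains two algorithmic tools, and Sections~\ref{section:escape} and~\ref{section:middle} provide the tests.

\section{The DFS-based framework for connectivity oracles}
\label{section:framework}

\subsection{Basic definitions and notation}
\label{section:basic}
We work on a RAM with $\Theta(\log n)$-bit words, and we use the following standard results.
\begin{itemize}
\item \emph{Sparsification}~\cite{NI92}. In $O(n+m)$ time we can find a spanning subgraph of a simple graph, with at most $4n$ edges, in which the endpoints of every omitted edge are joined by four internally vertex-disjoint paths.
\item \emph{Union-find on a known tree}~\cite{GT85}. On a given rooted tree with $k$ vertices, any online sequence of $q$ operations ``mark this non-root vertex'' and ``find the nearest unmarked ancestor of this vertex'' takes $O(k+q)$ time.
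\item \emph{Static queries}~\cite{BF00,BF04}. After linear-time preprocessing, range-minimum queries (RMQ) on an array, and nearest-common-ancestor and level-ancestor queries on a tree, take $O(1)$ time.
\end{itemize}

We discard loops and parallel edges, and sparsify. This does not affect connectivity under three failures. Connected components can be treated separately, so we assume that the graph is connected. Then we subdivide every edge once, and attach a new vertex $r$ to one of the original vertices. From now on $G$ denotes the resulting graph, which has $O(n)$ vertices and edges. Only original vertices can fail, so $r\notin F$ and no two failed vertices are adjacent.

Let $T$ be a DFS tree of $G$ rooted at $r$. We write $p(g)$ for the parent of $g$ and $T(g)$ for the set of its descendants; every vertex is an ancestor and a descendant of itself. Two vertices are \emph{related} if one is an ancestor of the other. If $q$ is a proper ancestor of $x$, then $\child(q,x)$ is the child of $q$ that is an ancestor of $x$. Both $\child$ and the nearest common ancestor $\nca$ are available in constant time. We identify the vertices with their numbers in a preorder of $T$, so that every $T(g)$ is an interval that begins with $g$.

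Every non-tree edge joins two related vertices~\cite{Tarjan72}. We call it a \emph{back-edge} and write it as $(x,y)$, where the \emph{source} $x$ is a descendant of the \emph{target} $y$. One of its endpoints is a subdivision vertex. The only other edge of that vertex must lead to its parent, so it is a leaf. Hence:

\begin{observation}
\label{observation:leaf}
The source of a back-edge is a leaf of $T$, it cannot fail, and it is the source of no other back-edge.
\end{observation}

For $g\neq r$, let $N(g)$ be the set of vertices outside $T(g)$ that have a neighbor in $T(g)$. These are proper ancestors of $g$, and the largest of them is $p(g)$. We define:
\begin{itemize}
\item $\Low(g)$, the two smallest elements of $N(g)$, and $\High(g)$, the four largest (or all of $N(g)$, if it has fewer elements);
\item $\low(g)$, the smallest element of $N(g)$, and $\high(g)$, the second largest (or $0$, if $N(g)=\{p(g)\}$).
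\end{itemize}
These are computed in $O(n)$ time in Section~\ref{section:lowhigh}. As vertices, they do not depend on the choice of the preorder. Thus, using bucket-sort, we may fix the numbering so that
\begin{center}
\emph{the children of every vertex appear in non-decreasing order of $\low$.}
\end{center}
We also compute a second preorder numbering $\pi$, in which the children of every vertex appear in non-increasing order of $\high$. Comparisons and intervals refer to the first numbering, unless $\pi$ is mentioned.

\subsection{Internal components and hanging subtrees}
\label{section:internal}
Let $F$ be a set of failed vertices with $1\le|F|\le 3$. (If $F=\emptyset$, the answer is always positive.) A connected component of $T\setminus F$ is \emph{internal} if it contains a proper ancestor of a failed vertex, or equivalently the parent of one. So there are at most three internal components, one of them contains $r$, and each is a union of $O(1)$ intervals. Every other component has the form $T(g)$ with $p(g)\in F$, and is called a \emph{hanging subtree}. All vertices of $N(g)$ are then ancestors of the failed vertex $p(g)$. Therefore, \emph{every non-failed neighbor of a hanging subtree lies in an internal component.}

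We can locate the component of a vertex $x\notin F$ in constant time: its root is $\child(f,x)$, where $f$ is the deepest failed ancestor of $x$, or $r$ if there is no such $f$. In particular, we can list the internal components in constant time.

\begin{lemma}
\label{lemma:reduction}
If we know which internal components are connected in $G\setminus F$, then we can decide in constant time whether two vertices $x,y\notin F$ are connected in $G\setminus F$.
\end{lemma}
\begin{proof}
If $x$ and $y$ lie in the same component of $T\setminus F$, they are connected. Otherwise, suppose that $x$ lies in a hanging subtree $T(g)$. If $\High(g)\subseteq F$, then $N(g)\subseteq F$, because $|F|\le3$, and so the answer is negative. If not, we replace $x$ with a vertex of $\High(g)\setminus F$, which is connected with $x$ and lies in an internal component. We do the same for $y$.
\end{proof}

\section{Designing an oracle for $d_\star=3$}
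\label{section:oracle}
We call an internal component \emph{isolated} if it is connected with no other internal component in $G\setminus F$. There are at most three internal components, so those that are not isolated are all connected with each other.

Let $c\neq r$ be the root of an internal component, and let $U(c)$ be the union of the internal components inside $T(c)$. We say that $c$ \emph{escapes} if $G\setminus F$ has a path from $U(c)$ to a vertex outside $T(c)$. Such a path leaves $T(c)$ through a non-failed proper ancestor of $c$. We call these ancestors the \emph{exits} of $c$. Our first test is the following.

\begin{proposition}
\label{proposition:escape}
After $O(n)$ preprocessing time, given $F$ and the root $c\neq r$ of an internal component, we can decide in constant time whether $c$ escapes.
\end{proposition}

The second test concerns the case where $F$ is a \emph{chain}. By this we mean that $F=\{u,v,w\}$, where $u$ is a proper ancestor of $v$, and $v$ is a proper ancestor of $w$. In this case we put $c=\child(u,v)$ and $d=\child(v,w)$. Since failed vertices are not adjacent, there are three internal components:
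\[
A=T(r)\setminus T(u),\qquad B=T(c)\setminus T(v),\qquad C=T(d)\setminus T(w).
\]

\begin{proposition}
\label{proposition:middle}
After $O(n)$ preprocessing time, given a chain $F$ with $\low(d)<u$, we can decide in constant time whether $B$ is isolated.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
After the sparsification, the preprocessing takes $O(n)$ time, and hence $O(n)$ space. By Lemma~\ref{lemma:reduction}, it remains to find in constant time which internal components are connected.

\emph{The case where $F$ is not a chain.} Let $c\neq r$ be the root of an internal component. Then $p(c)$ has failed, and so has some vertex of $T(c)$. Since $F$ is not a chain, no proper ancestor of $p(c)$ has failed, and $T(c)$ contains no second internal component. Thus, if $c$ escapes, its component is connected with the component of $r$, which contains all exits of $c$. Otherwise, its component is isolated.

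\emph{The case where $F$ is a chain.} We have $U(c)=B\cup C$ and $U(d)=C$. So $A$ is isolated if and only if $c$ does not escape, and $C$ is isolated if and only if $d$ does not escape. If $\low(d)<u$, then Proposition~\ref{proposition:middle} tells us whether $B$ is isolated. If $\low(d)\ge u$, then $T(d)$ has no neighbor in $A$, so every path from $C$ to $A$ in $G\setminus F$ meets $B$. In this case $B$ is isolated if and only if both $A$ and $C$ are.
\end{proof}

\section{Efficient computation of the DFS-based parameters}
\label{section:tools}

\subsection{Computing the $\Low$ and $\High$ sets}
\label{section:lowhigh}
We have $y\in N(g)$ if and only if $g\neq y$ and $g$ lies on the tree path to $y$ from some neighbor $x>y$ of $y$. To compute $\High$, we start with empty lists and process the vertices $y$ in decreasing order. For each neighbor $x>y$ of $y$, we walk up the tree from $x$ and append $y$ to the lists that we meet. A vertex is marked as soon as its list has four entries, and the walks jump over marked vertices using union-find. A walk stops, without appending, when it reaches or passes $y$, or when it meets a list that already contains $y$. In the latter case, the earlier walks for $y$ have dealt with the rest of the path.

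There are $O(n)$ walks, and every step except the last one of a walk adds an entry to a list. So the total time is $O(n)$. For $\Low$, we process the vertices $y$ in increasing order and allow two entries per list.

\subsection{Range minima from two different classes}

\begin{lemma}
\label{lemma:rmq}
Consider a list of $O(n)$ pairs of integers of absolute value $O(n)$. Pairs are compared lexicographically, and the first coordinate of a pair is called its \emph{class}. After $O(n)$ preprocessing time, we can find in constant time the smallest entry of any segment of the list, and also the smallest entry of the segment whose class differs from the class of that entry (if there is one).
\end{lemma}
\begin{proof}
One RMQ gives the smallest entry; let $k$ be its class. Two RMQs, with the keys (class, position) and (class, $-$position), give the first and the last entry of class $k$ in the segment. An entry of another class lies before the first, after the last, or in a gap between two consecutive entries of class $k$. The first two kinds are handled by one RMQ each. For the third kind, we precompute for every class the array of the minima of its gaps, in order, and we build an RMQ structure on it. These arrays have total size $O(n)$, and the gaps that we need form a range in the array of class $k$.
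\end{proof}

We apply Lemma~\ref{lemma:rmq} to lists of edges that are bucket-sorted by one endpoint. Using prefix counts, an interval of values for that endpoint is translated into a segment of the list in constant time.

\section{Deciding whether the root of a component escapes}
\label{section:escape}
Here we prove Proposition~\ref{proposition:escape}.

\subsection{The virtual edges}
For every non-leaf vertex $q$, consider the two smallest elements of $\bigcup_g N(g)$, where $g$ ranges over the children of $q$ (or its only element, if it has just one). For each of them, choose a child $g$ whose set $N(g)$ contains it; this can be read off the $\Low$ sets. We call the at most two chosen children \emph{distinguished}. Every vertex $g\neq r$ that is not distinguished \emph{owns} the \emph{virtual edges}
\[
(t,y),\qquad t\in\High(g),\quad y\in\Low(g).
\]
We store the back-edges $(x,y)$ in one list, sorted by $x$, and the virtual edges $(t,y)$ in another, sorted by $t$. Every vertex keeps pointers to the at most eight entries that it owns. We apply Lemma~\ref{lemma:rmq} to both lists, with $y$ as the class. All this takes $O(n)$ time.

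\subsection{The test}
Fix $F$ and $c$, and let $U=U(c)$. Since $p(c)$ has failed and $T(c)$ contains a failed vertex, at most one proper ancestor of $p(c)$ has failed. This gives the following.

\begin{observation}
\label{observation:two}
Let $Y$ be a set of vertices that are all related to $c$. If $Y$ contains an exit, then one of its two smallest elements is an exit.
\end{observation}

Indeed, an element of $Y$ that is smaller than an exit is a proper ancestor of $p(c)$, and at most one such vertex is not an exit.

Call a vertex $g\neq r$ \emph{critical} if both $T(g)$ and $T(p(g))\setminus T(g)$ contain a failed vertex. The critical vertices are the vertices $\child(\nca(f,f'),f)$, where $f,f'\in F$ and $f$ is not an ancestor of $f'$. So there are $O(1)$ of them, and we can list them in constant time.

\begin{lemma}
\label{lemma:escape}
The vertex $c$ escapes if and only if at least one of the following holds.
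\begin{enumerate}[label=(\arabic*)]
\item There is a back-edge from $U$ to an exit.
\item There is a hanging subtree $T(g)$, with $g$ distinguished, such that $\High(g)$ meets $U$ and $\Low(g)$ contains an exit.
\item There is a virtual edge $(t,y)$, whose owner is not critical, such that $t\in U$ and $y$ is an exit.
\end{enumerate}
\end{lemma}
\begin{proof}
$(\Rightarrow)$ Take a shortest path in $G\setminus F$ from $U$ to a vertex outside $T(c)$. It ends at an exit. If it is a single edge, then it is a back-edge, because $p(c)\in F$, and (1) holds. Otherwise, all its inner vertices lie in one hanging subtree $T(g)\subseteq T(c)$, since distinct hanging subtrees are not adjacent. So $N(g)$ contains a vertex of $U$ and an exit.

The largest non-failed vertex $t$ of $N(g)$ then lies in $T(c)$ and in an internal component, so $t\in U$. Only failed vertices of $N(g)$ exceed $t$, so $t\in\High(g)$. By Observation~\ref{observation:two}, $\Low(g)$ contains an exit. Finally, $g$ is not critical, because $T(g)$ has no failed vertex. Thus (2) holds if $g$ is distinguished, and (3) holds if it is not.

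$(\Leftarrow)$ Each of (1) and (2) clearly provides a path from $U$ to an exit. So let $(t,y)$ be as in (3), and let $g$ be its owner. If $T(g)$ has no failed vertex, then $t$ and $y$ are connected through $T(g)$.

Otherwise, let $q=p(g)$. Since $g$ is not critical, $T(q)\setminus T(g)$ has no failed vertex. As $q$ has a failed descendant, this set lies in an internal component. As $q$ is a descendant of $t\in U$, this set lies in $U$. Now the union of the sets $N(g')$, over the children $g'$ of $q$, consists of ancestors of $q$ and contains the exit $y$. By Observation~\ref{observation:two}, some distinguished child $g'$ of $q$ has an exit in $N(g')$. We have $g'\neq g$, because $g$ is not distinguished. Hence $T(g')\subseteq U$, and there is an edge from $U$ to an exit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:escape}]
We check the conditions of Lemma~\ref{lemma:escape}. For (2), we inspect the at most six distinguished children of the failed vertices. For (3), the virtual edges with $t\in U$ occupy $O(1)$ segments of their list. This remains true after we cut out the $O(1)$ entries with critical owners. Lemma~\ref{lemma:rmq} gives the two smallest distinct values of $y$ in each segment. All values of $y$ in these segments are related to $c$, since both $y$ and $c$ are ancestors of the owner. So, by Observation~\ref{observation:two}, it suffices to check whether one of the returned values is an exit. Condition (1) is checked in the same way, on the list of back-edges.
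\end{proof}

\section{The case where the failed vertices form a chain}
\label{section:middle}
Here we prove Proposition~\ref{proposition:middle}.

\subsection{The classes of the back-edges}
For a vertex $y$, let $\ell(y)$ be the leaf that we reach from $y$ by repeatedly moving to the first child. For a back-edge $(x,y)$, let
\[
z(x)=\nca(x,\ell(y)),\qquad b(x)=\child(z(x),x),
\]
where we put $b(x)=x$ if $x=\ell(y)$. (By Observation~\ref{observation:leaf}, $x$ determines $y$.) In words, the tree path from $y$ to $x$ leaves the path of first children at $z(x)$, and its next vertex is $b(x)$.

We use two class functions, $\kappa(x)=-z(x)$ and $\kappa(x)=b(x)$. We sort the back-edges by target, and for each of the two functions we apply Lemma~\ref{lemma:rmq} to this list three times, with the entries
\[
(\kappa(x),x),\qquad(\kappa(x),\pi(x)),\qquad(\kappa(x),-\pi(x)).
\]
All this takes $O(n)$ time.

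\subsection{The witnesses}
Let $F=\{u,v,w\}$ be a chain with $\low(d)<u$. Using the list of back-edges from Section~\ref{section:escape}, we first find the smallest target of a back-edge with source in $B$. If it is less than $u$, then it lies in $A$, and $B$ is not isolated. So assume that there is no back-edge from $B$ to $A$.

Let $P$ be the path of first children from $c$ to $\ell(c)$. We claim that
\begin{equation}
\label{equation:P}
v\in P,\qquad\text{and}\qquad \low(q)<u\ \text{ for every } q\in P.
\end{equation}
Every vertex on the tree path from $c$ to $v$ has $\low<u$, because $\low(d)<u$. A subtree that branches off this path above $v$ lies in $B$, so its root has $\low\ge u$. Hence this path follows first children, and $v\in P$. Furthermore, if a non-leaf vertex $q\in P$ has $\low(q)<u$, then so does one of its children, because sources are leaves. Then so does its first child. This proves~\eqref{equation:P}. In particular, the tree path from $c$ to $p(v)$ is the interval $[c,v-1]$, and $\ell(y)=\ell(c)$ for every $y$ in it.

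Let $S$ be the set of the sources of the back-edges with target in $[c,v-1]$. Call $x\in S$ a \emph{witness} if it lies in $C$, or in a hanging subtree that has a neighbor in $A\cup C$. Then \emph{$B$ is isolated if and only if there is no witness.} Indeed, a witness clearly connects $B$ with $A$ or $C$. Conversely, take a shortest path in $G\setminus F$ from $B$ to $A\cup C$. The tree edges that leave $B$ end at failed vertices, and there is no back-edge from $B$ to $A$. So the path starts with a back-edge whose target is in $B$ and whose source is in $T(v)$. The target then lies in $[c,v-1]$, and the source is a witness.

To describe the witnesses, let
\begin{align*}
R&=\textstyle\bigcup\,\{T(g)\mid p(g)=v,\ \low(g)<u\},\\
D&=\textstyle\bigcup\,\{T(g)\mid p(g)=w,\ \low(g)\ge u,\ \high(g)\le v\}.
\end{align*}
Notice that $D\subseteq T(d)\subseteq R$. A hanging subtree $T(g)\subseteq T(c)$ has a neighbor in $A$ exactly when $\low(g)<u$, and it has a neighbor in $C$ exactly when $p(g)=w$ and $\high(g)>v$. Since $S\subseteq T(c)\setminus F$, it follows that
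\begin{equation}
\label{equation:witness}
x\in S\text{ is a witness}\iff x\in R\setminus D.
\end{equation}
We can test this for a given $x$ in constant time. Moreover, $R$ is an interval that begins with $v+1$, because the children of $v$ are sorted by $\low$. No vertex of $[c,v]$ is a leaf, so all vertices of $S$ exceed $v$. Therefore,
\begin{equation}
\label{equation:prefix}
\text{if }x'\in S\text{ and }x'\le x\text{ for some }x\in R,\text{ then }x'\in R.
\end{equation}

\subsection{The four candidates}
We choose the class function $\kappa$, and a class $Q$ of $S$ (possibly empty), so that
\begin{equation}
\label{equation:Q}
S\cap D\subseteq Q\subseteq R.
\end{equation}
\begin{itemize}
\item If $w\in P$, we take $\kappa=-z$ and $Q=\{x\in S\mid z(x)=w\}$. Then $Q\subseteq T(w)\subseteq R$. By~\eqref{equation:P}, the children of $w$ that lie in $D$ are not on $P$, and so $S\cap D\subseteq Q$.
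\item If $w\notin P$, let $b_0$ be the first vertex outside $P$ on the tree path from $c$ to $w$. We take $\kappa=b$ and $Q=\{x\in S\mid b(x)=b_0\}=S\cap T(b_0)$. Since $v\in P$, we have $D\subseteq T(b_0)\subseteq T(d)\subseteq R$.
\end{itemize}
In both cases $\kappa$ is non-decreasing on $S$. This is because the preorder of $T(c)$ lists $P$ first, and then the subtrees that branch off $P$, one after the other, from the bottom of $P$ to its top.

The back-edges with source in $S$ form a segment of the list sorted by target. If $S\neq\emptyset$, then Lemma~\ref{lemma:rmq} gives the following \emph{candidates} in constant time:
\begin{itemize}
\item $x_1$, the smallest vertex of $S$;
\item $x_2$, the smallest vertex of $S$ outside the class of $x_1$, if there is one;
\item $x_3$ and $x_4$, the first and the last vertex, w.r.t.\ $\pi$, among the vertices of $S$ in the class of $x_1$.
\end{itemize}

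\begin{lemma}
\label{lemma:four}
If there is a witness, then one of the candidates is a witness.
\end{lemma}
\begin{proof}
Let $x$ be a witness, and suppose that no candidate is. By~\eqref{equation:witness}, we have $x\in R\setminus D$, and every candidate that lies in $R$ lies in $D$. Since $x_1\le x$, we get $x_1\in R$ from~\eqref{equation:prefix}, and so $x_1\in D$. By~\eqref{equation:Q}, the class of $x_1$ is $Q$. Thus $x_3,x_4\in Q\subseteq R$, and so $x_3,x_4\in D$.

Suppose that $x\notin Q$. Then $x_2$ exists and $x_2\le x$. So $x_2\in R$ by~\eqref{equation:prefix}, and hence $x_2\in S\cap D\subseteq Q$. This contradicts the definition of $x_2$.

So $x\in Q$, and $\pi(x_3)\le\pi(x)\le\pi(x_4)$. Since $x_3$ and $x_4$ are proper descendants of $w$, so is $x$. Let $g=\child(w,x)$. From $\pi(x_3)\le\pi(x)$ and $x_1\le x$, the two orderings of the children of $w$ give
\[
\high(g)\le\high(\child(w,x_3))\le v
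\qquad\text{and}\qquad
\low(g)\ge\low(\child(w,x_1))\ge u.
\]
Hence $x\in D$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:middle}]
If there is a back-edge from $B$ to $A$, then $B$ is not isolated. Otherwise, we choose $\kappa$ by checking whether $w$ is an ancestor of $\ell(c)$, we retrieve the candidates, and we test each of them using~\eqref{equation:witness}. By Lemma~\ref{lemma:four}, $B$ is isolated if and only if no candidate is a witness. (This includes the case $S=\emptyset$, where there are no candidates.) Every step takes constant time.
\end{proof}

\end{document}
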